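\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\e}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\I}{\mathbf 1}
\newcommand{\mC}{\mathcal C}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\bE}{\mathbf E}
\newcommand{\bF}{\mathbf F}
\newcommand{\T}{\mathrm T}
\newcommand{\dd}{\mathrm d}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\spann}{\operatorname{span}}
\newcommand{\Leb}{\operatorname{Leb}}

\title{On Brownian Particles Conditioned to Coalesce:\\ a Short Proof}
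\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Konarovskyi and Marx showed that a cylindrical Wiener process, conditioned to
coalesce along a sequence of Ornstein--Uhlenbeck processes, has the law of a
modified massive Arratia flow. We give a short proof, based on a change of
measure and one fourth moment inequality. It needs no estimate of the
coalescence times, and it also covers conditioning on small balls.
\end{abstract}

\section{Introduction}

In the \emph{Arratia flow}~\cite{Arratia}, a Brownian particle starts from each
point of the real line. The particles are independent until they meet, and they
stay together afterwards. This model and its space-time version, the Brownian
web~\cite{FINR}, are the basic examples of coalescing systems.

The \emph{modified massive Arratia flow} (MMAF) was constructed by
Konarovskyi~\cite{K-AP,K-EJP}. Its particles carry masses, which add up at
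collisions, and the diffusion rate of a particle is the inverse of its mass.
Konarovskyi and von Renesse~\cite{KvR} related this flow to the geometry of the
Wasserstein space. Konarovskyi and Marx~\cite{KM} then proved that it can be
obtained from independent Brownian particles by conditioning them to coalesce.

Our goal is to give a simpler proof of the last result. Coalescence has
probability zero, so we begin with the notion of conditioning used in~\cite{KM}.
Let $X$ be a random element of a Polish space $\bE$, let $\T$ be a Borel map from
$\bE$ to a metric space $\bF$, and let $p$ be a regular conditional probability
of $X$ given $\T(X)$.

\begin{definition}[\cite{KM}]\label{def:along}
Fix $z_0\in\bF$, and suppose that random elements $\xi^n$, $n\ge1$, of $\bF$ have
two properties:
\begin{itemize}
\item[(B1)] the law of each $\xi^n$ has a density $\rho_n$ with respect to the
law of $\T(X)$;
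\item[(B2)] $\xi^n\to z_0$ in distribution.
\end{itemize}
We call a probability measure $\nu$ on $\bE$ the \emph{value along $\{\xi^n\}$ of
the conditional distribution of $X$ given $\{\T(X)=z_0\}$} if
\[
\lim_{n\to\infty}\e\int_{\bE}f(x)\,p(\dd x,\xi^n)=\int_{\bE}f\,\dd\nu,
\qquad f\in\mC_b(\bE).
\]
\end{definition}

Next we recall the flow. Throughout, $g:(0,1)\to\R$ is non-decreasing and
c\`adl\`ag, and belongs to $L_{2+\eps}$ for some $\eps>0$.

\begin{definition}
A \emph{MMAF starting at $g$} is a random element $Y=\{Y(u,t)\}$ of the Skorokhod
space $D((0,1),\mC[0,\infty))$ such that
\begin{itemize}
\item[(E1)] each $Y(u,\cdot)$ is a continuous square-integrable martingale in the
filtration of $Y$;
\item[(E2)] $Y(\cdot,0)=g$;
\item[(E3)] each $Y_t:=Y(\cdot,t)$ is non-decreasing;
\item[(E4)] $\langle Y(u,\cdot),Y(v,\cdot)\rangle_t
=\int_0^t\I_{\{\tau_{u,v}\le s\}}\,m(u,s)^{-1}\dd s$, where $\tau_{u,v}$ is the
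first meeting time of $Y(u,\cdot)$ and $Y(v,\cdot)$, and
$m(u,s)=\Leb\{v:\tau_{u,v}\le s\}$.
\end{itemize}
\end{definition}

For $f\in L_2:=L_2[0,1]$, let $L_2(f)$ be the subspace of $\sigma(f)$-measurable
functions and $\pr_f$ the orthogonal projection onto it. By adding independent
noise to $Y$ in the directions orthogonal to $L_2(Y_t)$, one obtains a
cylindrical Wiener process $W$ such that
\begin{equation}\label{eq:sde}
Y_t=g+\int_0^t\pr_{Y_s}\dd W_s,\qquad t\ge0.
\end{equation}
Each coalescence removes one direction from $L_2(Y_t)$. The \emph{non-coalescing
remainder} $\T(Y,W)$ records the motion of $W$ in each of these directions after
its removal. It is a sequence of independent Brownian motions. Finally, let
$\xi^n$ be a sequence of independent Ornstein--Uhlenbeck processes whose rates
tend to infinity with $n$. These objects are defined in
Section~\ref{sec:statement}, where the following result is made precise as
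Theorem~\ref{thm:precise}.

\begin{theorem}[Konarovskyi and Marx]\label{thm:main}
Along $\{\xi^n\}$, the conditional distribution of $(Y,W)$ given $\{\T(Y,W)=0\}$
has the law of $(Y,Y)$ as its value.
\end{theorem}

The only earlier proof we know is that of~\cite[Section~4]{KM}. It builds an
explicit version of $p$ from an auxiliary splitting of $(Y,W)$ and substitutes
$\xi^n$ into it. This gives a double series, which is cut into two parts.
Tightness of the harder part is deduced from the bound
$\sum_k\tau_k^{1-\eps}<\infty$ on the coalescence times, and this bound rests in
turn on an estimate of the expected number of particles at small times.

None of these steps is needed. Conditioning along $\xi^n$ just multiplies the
underlying probability by the density $\rho_n$. Given $Y$, each coordinate of
$W-Y$ lies in the Gaussian space of the remainder, and its increments have no
more variance than Brownian increments. The Ornstein--Uhlenbeck drift at most
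doubles the standard deviation of any variable in this Gaussian space. So
Kolmogorov's criterion applies at once, whatever the coalescence times are. The
same argument works for every sequence $\{\xi^n\}$ that obeys a fourth moment
bound. In particular, it applies to ordinary conditioning on small balls
(Corollary~\ref{cor:balls}).

We keep from~\cite{KM} the objects in the statement, the idea of freezing $Y$,
and the use of the criteria of Kolmogorov and Kakutani. No result of~\cite{KM}
enters our proofs. From~\cite{K-EJP} we quote only three path properties of the
MMAF, which are needed already to state the theorem. Our key lemma is in the
spirit of the work of Shepp and Zeitouni~\cite{SZ}, who showed that Wiener
integrals become negligible under small ball conditioning.

The second result of~\cite{KM} says that the choice of $W$ does not matter. It is
not used in the proof of Theorem~\ref{thm:precise}. We include a short proof,
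because it extends that theorem to every solution of~\eqref{eq:sde}.

\begin{theorem}[Konarovskyi and Marx]\label{thm:coupling}
Let $Y$ be a MMAF and $W$ a cylindrical Wiener process, both starting at $g$,
that satisfy~\eqref{eq:sde}. Then the law of $Y$ determines the law of $(Y,W)$.
\end{theorem}

\noindent\textbf{Content of the paper.}
Section~\ref{sec:cond} contains the change of measure and the key lemma, neither
of which involves the flow. In Section~\ref{sec:statement} we construct the
remainder and formulate the theorem, which is proved in Section~\ref{sec:proof}.
Section~\ref{sec:coupling} treats Theorem~\ref{thm:coupling}.

\section{On conditioning along a sequence}\label{sec:cond}

In the setting of Definition~\ref{def:along}, condition (B1) and the definition
of $p$ give
\begin{equation}\label{eq:tilt}
\e\int_{\bE}f(x)\,p(\dd x,\xi^n)
=\int_{\bF}\int_{\bE}f(x)\,p(\dd x,z)\,\rho_n(z)\,\p^{\T(X)}(\dd z)
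=\e\big[f(X)\rho_n(\T(X))\big].
\end{equation}
So we only have to find the limit of the law of $X$ under the measures
$\rho_n(\T(X))\,\p$.

From now on $\bF=\mC_0[0,\infty)^{\N}$ is the space of sequences of continuous
functions vanishing at $0$, with the product of the locally uniform topologies.
Let $\gamma$ be the law on $\bF$ of a sequence of independent standard Brownian
motions. Conditions (B1) and (B2) will always refer to $\p^{\T(X)}=\gamma$ and
$z_0=0$. An \emph{elementary functional} on $\bF$ is a finite linear combination
of the evaluations $z\mapsto z_j(t)$. We add a third condition:
\begin{itemize}
\item[(B3)] there is $C<\infty$ such that
$\e\big[\ell(\xi^n)^4\big]\le C\big(\int\ell^2\,\dd\gamma\big)^2$ for all $n$ and
all elementary $\ell$.
\end{itemize}

We use Kolmogorov's tightness criterion~\cite[Corollary~16.9]{Kallenberg} in the
following form.
\begin{itemize}
\item[(K)] Continuous real processes $V_n$ with $V_n(0)=0$ and
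$\sup_n\e|V_n(t)-V_n(s)|^4\le C|t-s|^2$ for all $s,t$ are tight in
$\mC[0,\infty)$. Hence, if also $V_n(t)\to0$ in probability for each $t$, then
$V_n\to0$ in distribution.
\end{itemize}

For a random element $w$ with law $\gamma$, let $\G(w)$ be its Gaussian space,
that is, the closure in $L_2(\p)$ of the variables $\ell(w)$ with $\ell$
elementary.

\begin{lemma}\label{lem:key}
Let $\{\xi^n\}$ satisfy (B1)--(B3), let $w$ have law $\gamma$ under $\p$, and put
$\p_n=\rho_n(w)\,\p$. Let $V$ be a continuous real process with $V(0)=0$ such
that
\begin{equation}\label{eq:hyp}
V(t)\in\G(w),\qquad \e|V(t)-V(s)|^2\le|t-s|,\qquad s,t\ge0.
\end{equation}
Then the law of $V$ under $\p_n$ converges weakly to $\delta_0$ in
$\mC[0,\infty)$.
\end{lemma}

\begin{proof}
Under $\p_n$, the element $w$ has the law of $\xi^n$. Each $Z\in\G(w)$ is the
limit of some sequence $\ell_m(w)$ both in $L_2(\p)$ and $\p$-a.s., and therefore
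also $\p_n$-a.s. By (B3) and Fatou's lemma,
\begin{equation}\label{eq:four}
\e_n Z^4\le C\,(\e Z^2)^2,\qquad Z\in\G(w),\ n\ge1.
\end{equation}
The choice $Z=V(t)-V(s)$ gives $\e_n|V(t)-V(s)|^4\le C|t-s|^2$. The choice
$Z=V(t)-\ell(w)$, with $\ell$ elementary, gives for every $\delta>0$
\[
\p_n\big[|V(t)|>2\delta\big]\le\p_n\big[|\ell(w)|>\delta\big]
+C\delta^{-4}\big(\e|V(t)-\ell(w)|^2\big)^2 .
\]
The first term tends to $0$ by (B2), since $\ell$ is continuous and $\ell(0)=0$.
The second term does not depend on $n$, and it is as small as we wish for a
suitable $\ell$. Thus $\p_n[|V(t)|>2\delta]\to0$, and (K) applies.
\end{proof}

\section{Precise formulation of the theorem}\label{sec:statement}

Let $Y$ be a MMAF starting at $g$. We work in the Hilbert space $H=L_2(g)$, with
inner product $(\cdot,\cdot)$. If $g$ is strictly increasing, as in the main
theorem of~\cite{KM}, then $H=L_2$. Allowing any $g$ covers the extension
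remarked on in~\cite[Section~3.4]{KM}. When $H$ has finite dimension, the indices
$i,j,k$ below run over finite sets.

\subsection{MMAF and its coalescence times}

Let $L_2^\uparrow$ be the set of non-decreasing elements of $L_2$.
By~\cite[Proposition~2.3 and Section~6]{K-EJP}, the following hold almost surely:
\begin{itemize}
\item[(F1)] $t\mapsto Y_t$ belongs to $\mC([0,\infty),L_2^\uparrow)$;
\item[(F2)] for every $t>0$, $Y_t$ is a step function with finitely many steps;
\item[(F3)] if $Y(u,s)=Y(v,s)$, then $Y(u,t)=Y(v,t)$ for all $t\ge s$.
\end{itemize}

\begin{lemma}\label{lem:basis}
There are times $\infty=\tau_0>\tau_1\ge\tau_2\ge\dots>0$ and an orthonormal
basis $e_0=\I_{[0,1]},e_1,e_2,\dots$ of $H$, all measurable functions of $Y$,
such that almost surely
\begin{equation}\label{eq:span}
L_2(Y_t)=\spann\{e_k:\ \tau_k>t\},\qquad t>0.
\end{equation}
\end{lemma}

\begin{proof}
For $u<v$, the martingale $Y(v,\cdot)-Y(u,\cdot)$ is non-negative. So it
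converges, and its total quadratic variation is finite. By (E4) and $m\le1$, this
variation is at least $2\tau_{u,v}$. Hence almost surely all particles with
rational labels meet. By (F2) and (F3), $Y_t$ is constant for large $t$.

For $t>0$, let $J_t$ be the finite set of jump points of $Y_t$. These sets
decrease in $t$ by (F3). They are right-continuous in $t$, because the particle
paths are continuous. So each $b\in\bigcup_{t>0}J_t$ belongs to $J_t$ exactly for
$t$ in a bounded interval $(0,\tau(b))$. List these points as $b_1,b_2,\dots$ in
order of decreasing $\tau(b)$, breaking ties from left to right. Put
$\tau_k=\tau(b_k)$, and apply the Gram--Schmidt procedure to
$\I_{[0,1]},\I_{[0,b_1)},\I_{[0,b_2)},\dots$. The resulting functions $e_k$
satisfy~\eqref{eq:span}, and they lie in $H$ by (F3) with $s=0$.

The $\sigma$-algebras $\sigma(Y_t)$ on $(0,1)$ increase as $t\downarrow0$. So the
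closed span of the $e_k$ consists of all elements of $L_2$ that are measurable
with respect to $\bigvee_{t>0}\sigma(Y_t)$. It contains $H$, since $Y_t\to g$
pointwise.
\end{proof}

By~\eqref{eq:span}, $\tau_k$ is the first time at which at most $k$ particles
remain. So $\tau_k$ and $e_k$ are the times and the basis
of~\cite[Section~3.3]{KM}. It is noted there that ties have probability zero,
which makes each $e_k$ unique up to sign. We do not need this.

\subsection{Wiener process and non-coalescing remainder}

Let $B$ be a cylindrical Wiener process in $H$, starting at $0$ and independent
of $Y$. With $\pr^\perp_f=\mathrm{Id}-\pr_f$, set
\begin{equation}\label{eq:W}
W_t(h)=(Y_t,h)+R_t(h),\qquad
R_t(h)=\int_0^t\pr^\perp_{Y_s}h\cdot\dd B_s,\qquad h\in H.
\end{equation}
This is the process $W$ of~\cite[Section~3.2]{KM}. It is a cylindrical Wiener
process that solves~\eqref{eq:sde}, but we shall use only the
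formula~\eqref{eq:W}.

Fix a deterministic orthonormal basis $h_0=\I_{[0,1]},h_1,h_2,\dots$ of $H$, and
put
\[
\widehat W=\big(W(h_j)\big)_{j\ge0},\qquad
\widehat Y=\big((Y,h_j)\big)_{j\ge0},\qquad X=(Y,\widehat W).
\]
Then $X$ is a random element of
$\bE=\mC([0,\infty),L_2^\uparrow)\times\mC[0,\infty)^{\N_0}$. The non-coalescing
remainder is the sequence $\xi=(\xi_j)_{j\ge1}$ given by
\begin{equation}\label{eq:xi}
\xi_j(t)=\sum_{k\ge1}(e_k,h_j)\sum_{i\ge1}(e_k,h_i)\,W_{t+\tau_k}(h_i),
\qquad t\ge0.
\end{equation}

We may realize $Y$ and $B$ on a product space. Let $\p^y$ denote the conditional
probability given $Y=y$. Under $\p^y$, the $e_k$ and $\tau_k$ are deterministic,
$B$ is still a cylindrical Wiener process, and $R_t(h)$ is a Wiener integral.

\begin{proposition}\label{prop:xi}
The series in~\eqref{eq:xi} converge in probability in $\mC[0,\infty)$, and
$\xi=\T(X)$ a.s.\ for a Borel map $\T:\bE\to\bF$. For $\p^Y$-almost every $y$,
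the following hold under $\p^y$:
\begin{itemize}
\item[(i)] $\xi$ has law $\gamma$;
\item[(ii)] for each $j\ge0$, the process $V=R(h_j)$ satisfies~\eqref{eq:hyp}
with $w=\xi$.
\end{itemize}
\end{proposition}

\begin{proof}
We work under $\p^y$. The processes
\[
\eta_k(t)=B_{t+\tau_k}(e_k)-B_{\tau_k}(e_k),\qquad k\ge1,
\]
are independent standard Brownian motions. By~\eqref{eq:span},
$\pr^\perp_{y_s}h=\sum_{k\ge1}\I_{\{s\ge\tau_k\}}(e_k,h)e_k$ for $s>0$, so
\begin{equation}\label{eq:R}
R_t(h)=\sum_{k\ge1}(e_k,h)\,\eta_k\big((t-\tau_k)^+\big)
\qquad\text{in }L_2(\p^y).
\end{equation}
By Doob's inequality, $h\mapsto W(h)$ is a bounded linear map from $H$ to
$L_2(\p^y;\mC[0,r])$ for every $r>0$. Hence the inner series in~\eqref{eq:xi}
converges to $W_{t+\tau_k}(e_k)$. This limit equals $\eta_k(t)$,
by~\eqref{eq:R} and because $y_{t+\tau_k}\perp e_k$. Therefore
\[
\xi_j=\sum_{k\ge1}(e_k,h_j)\,\eta_k ,
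\]
and this series converges in $L_2(\p^y;\mC[0,r])$, again by Doob's inequality.

Both $(e_k)_{k\ge1}$ and $(h_j)_{j\ge1}$ are orthonormal bases of the orthogonal
complement of the constants in $H$. So the matrix $((e_k,h_j))_{k,j\ge1}$ is
orthogonal. This gives (i), and also the inverse relation
$\eta_k(t)=\sum_{j\ge1}(e_k,h_j)\xi_j(t)$ in $L_2(\p^y)$. Thus every $\eta_k(t)$
lies in $\G(\xi)$, and by~\eqref{eq:R} so does every $R_t(h_j)$. Moreover, for
$s\le t$,
\[
\e^y|R_t(h_j)-R_s(h_j)|^2=\int_s^t\|\pr^\perp_{y_r}h_j\|^2\,\dd r\le t-s,
\]
which proves (ii).

Finally, convergence in $\p^y$-probability for almost every $y$ implies
convergence in $\p$-probability. Passing to almost surely convergent
subsequences of partial sums, we see that the limits under $\p$ and $\p^y$ agree
for almost every $y$, and that $\xi$ is almost surely a Borel function of $X$.
\end{proof}

In particular, $\T(X)$ has law $\gamma$ under $\p$.

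\subsection{The theorem}

Let $\alpha^n_j\ge0$, $n,j\ge1$, be numbers such that
\begin{itemize}
\item[(O1)] $\sum_j(\alpha_j^n)^2<\infty$ for each $n$;
\item[(O2)] $\lim_{n\to\infty}\alpha^n_j=\infty$ for each $j$.
\end{itemize}
Let $w=(w_j)_{j\ge1}$ have law $\gamma$, and define $\xi^n=(\xi_j^n)_{j\ge1}$ by
\begin{equation}\label{eq:OU}
\dd\xi_j^n(t)=-\alpha_j^n\I_{\{t\le n\}}\xi_j^n(t)\,\dd t+\dd w_j(t),
\qquad \xi^n_j(0)=0.
\end{equation}
Only the law of $\xi^n$ enters Definition~\ref{def:along}, so the choice of $w$
is irrelevant.

\begin{theorem}\label{thm:precise}
\begin{itemize}
\item[(a)] Along any sequence $\{\xi^n\}$ satisfying (B1)--(B3), the value of the
conditional distribution of $X=(Y,\widehat W)$ given $\{\T(X)=0\}$ is the law of
$(Y,\widehat Y)$.
\item[(b)] Under (O1) and (O2), the sequence~\eqref{eq:OU} satisfies (B1)--(B3).
\end{itemize}
\end{theorem}

Together, (a) and (b) give the main theorem of~\cite{KM}, under the same
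assumptions.

\section{Proof of the theorem}\label{sec:proof}

\subsection{Value along a sequence satisfying (B3)}

\begin{proof}[Proof of Theorem~\ref{thm:precise}(a)]
Let $f\in\mC_b(\bE)$, and write $\widehat R=(R(h_j))_{j\ge0}$, so that
$\widehat W=\widehat Y+\widehat R$. By~\eqref{eq:tilt},
\[
\e\int_{\bE}f(x)\,p(\dd x,\xi^n)
=\int\e^y\big[f(y,\widehat y+\widehat R)\,\rho_n(\xi)\big]\,\p^Y(\dd y).
\]
For almost every $y$, Proposition~\ref{prop:xi} lets us apply Lemma~\ref{lem:key}
under $\p^y$. Thus, under the probability measures $\rho_n(\xi)\,\p^y$, each
coordinate of $\widehat R$ tends to $0$ in distribution, and hence so does
$\widehat R$ in the product topology. The integrand therefore tends to
$f(y,\widehat y)$, and it is bounded by $\sup|f|$. By dominated convergence, the
integral tends to $\e f(Y,\widehat Y)$.
\end{proof}

\subsection{Ornstein--Uhlenbeck processes}

\begin{proof}[Proof of Theorem~\ref{thm:precise}(b)]
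For $t\le n$ we have $\xi_j^n(t)=\int_0^te^{-\alpha_j^n(t-s)}\dd w_j(s)$, and so
\begin{equation}\label{eq:var}
\e\,\xi^n_j(t)^2\le\min\{t,\ 1/(2\alpha^n_j)\}.
\end{equation}

\emph{Condition (B3).} An elementary functional is a finite sum
$\ell(z)=\sum_j\int_0^\infty\phi_j\,\dd z_j$, where the $\phi_j$ are step
functions with compact support. With $\|\cdot\|$ the norm of $L_2[0,\infty)$, we
have $\int\ell^2\dd\gamma=\sum_j\|\phi_j\|^2$. By~\eqref{eq:OU} and the
stochastic Fubini theorem,
\[
\ell(\xi^n)=\sum_j\int_0^\infty(\phi_j-\psi_j)\,\dd w_j,\qquad
\psi_j(s)=\int_0^\infty\alpha^n_je^{-\alpha^n_jr}\,
(\phi_j\I_{[0,n]})(s+r)\,\dd r .
\]
The function $\psi_j$ is a mixture of translates of $\phi_j\I_{[0,n]}$ with total
weight at most one, so $\|\psi_j\|\le\|\phi_j\|$. Hence $\ell(\xi^n)$ is a
centred Gaussian variable of variance at most $4\int\ell^2\dd\gamma$, and (B3)
holds with $C=3\cdot4^2=48$.

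\emph{Condition (B2).} By (B3), $\e|\xi_j^n(t)-\xi^n_j(s)|^4\le48|t-s|^2$.
By~\eqref{eq:var} and (O2), $\xi_j^n(t)\to0$ in probability. So (K) gives
$\xi_j^n\to0$ in distribution for each $j$, which is (B2).

\emph{Condition (B1).} We carry out the argument indicated
in~\cite[Section~3.4]{KM}. Fix $n$, and let $\mu$ be the Wiener measure. By
Girsanov's theorem, the law of $\xi_j^n$ is equivalent to $\mu$, and its density
$q_j$ satisfies
\[
\e\log q_j(\xi^n_j)=\frac{(\alpha^n_j)^2}{2}\int_0^n\e\,\xi_j^n(t)^2\,\dd t
\le\frac{(n\alpha_j^n)^2}{4}.
\]
By Jensen's inequality,
$\int\sqrt{q_j}\,\dd\mu=\e\,q_j(\xi_j^n)^{-1/2}\ge\exp(-(n\alpha^n_j)^2/8)$. So
(O1) gives $\prod_j\int\sqrt{q_j}\,\dd\mu>0$. By Kakutani's
theorem~\cite{Kakutani}, this is exactly the condition for the product of the
measures $q_j\mu$, which is the law of $\xi^n$, to be equivalent to
$\gamma=\mu^{\otimes\N}$.
\end{proof}

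This completes the proof of Theorem~\ref{thm:main}.

\subsection{Small balls}

Part (a) also yields a version of the theorem in which one conditions on events
of positive probability. Let $\eps_n>0$ tend to $0$, and put
\[
K_n=\{z\in\bF:\ |z_j(t)|\le\eps_n\text{ for all }j\le n,\ t\le n\}.
\]

\begin{corollary}\label{cor:balls}
The measures $\p[X\in\cdot\mid\T(X)\in K_n]$ converge weakly to the law of
$(Y,\widehat Y)$.
\end{corollary}

\begin{proof}
Take $\rho_n=\I_{K_n}/\gamma(K_n)$. Then (B1) and (B2) are clear. The
Khatri--\v Sid\'ak inequality~\cite{Khatri,Sidak} states that, for a centred
Gaussian vector $(Z_0,\dots,Z_m)$ and positive numbers $c_i$,
\[
\p\big[|Z_i|\le c_i,\ 0\le i\le m\big]\ge
\p\big[|Z_0|\le c_0\big]\;\p\big[|Z_i|\le c_i,\ 1\le i\le m\big].
\]
Since $K_n$ is defined by countably many constraints $|z_j(t)|\le\eps_n$, it
follows that $\gamma(|\ell|>c\mid K_n)\le\gamma(|\ell|>c)$ for all $c>0$ and all
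elementary $\ell$. So (B3) holds with $C=3$. Now apply
Theorem~\ref{thm:precise}(a) and~\eqref{eq:tilt}.
\end{proof}

\section{Uniqueness of the coupling}\label{sec:coupling}

Here $W$ is any cylindrical Wiener process in $H$, starting at $g$, with respect
to a filtration $(\F_t)$ to which $Y$ is adapted, and~\eqref{eq:sde} is assumed
to hold. The argument is unchanged if $H$ is replaced by $L_2$. As
in~\cite[Section~5]{KM}, we use that~\eqref{eq:sde} can be solved path by path
once the particles are finitely many. We combine this with Girsanov's theorem.
The conclusion is close to Cherny's theorem~\cite{Cherny} on joint uniqueness in
law for finite-dimensional equations.

\begin{proof}[Proof of Theorem~\ref{thm:coupling}]
Put $R_t(h)=W_t(h)-(Y_t,h)=\int_0^t\pr^\perp_{Y_s}h\cdot\dd W_s$. Fix $\eps>0$
and a deterministic $H$-valued step function $\phi$ with compact support in
$[\eps,\infty)$. Set
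\[
\theta_s=\pr^\perp_{Y_s}\phi_s,\qquad
D=\exp\Big(\int_0^\infty\theta_s\cdot\dd W_s
-\frac12\int_0^\infty\|\theta_s\|^2\dd s\Big).
\]
The process $\theta$ is bounded and has compact support. So $\Q=D\,\p$ is a
probability measure that equals $\p$ on $\F_\eps$, and
$W'=W-\int_0^\cdot\theta_s\dd s$ is a cylindrical Wiener process under $\Q$.
Since $\pr_{Y_s}\theta_s=0$, equation~\eqref{eq:sde} also holds with $W'$ in
place of $W$.

For $t\ge\eps$, let $\zeta_t=\int_\eps^t\pr_{Y_\eps}\dd W_s$, and define $\zeta'$
from $W'$ in the same way. Given $\F_\eps$, both $\zeta$ under $\p$ and $\zeta'$
under $\Q$ are standard Brownian motions in the finite-dimensional space
$L_2(Y_\eps)$. Let $\sigma$ be $\eps$ or one of the finitely many coalescence
times after $\eps$. From $\sigma$ up to the next coalescence time,
\eqref{eq:sde} reads
\[
Y_t=Y_\sigma+\pr_{Y_\sigma}(\zeta_t-\zeta_\sigma).
\]
That next time is the first at which the right-hand side has fewer steps than
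$Y_\sigma$. This recursion expresses $Y$ as a measurable function of
$(Y_{\cdot\wedge\eps},\zeta)$, and as the same function of
$(Y_{\cdot\wedge\eps},\zeta')$. Hence $Y$ has the same law under $\p$ and $\Q$.
In other words $\e[D\mid Y]=1$, that is,
\[
\e\Big[\exp\Big(\int_0^\infty\phi_s\cdot\dd R_s\Big)\,\Big|\,Y\Big]
=\exp\Big(\frac12\int_0^\infty\|\pr^\perp_{Y_s}\phi_s\|^2\,\dd s\Big).
\]
Let $\eps$ and the jump times of $\phi$ be rational, and let the values of $\phi$
be finite rational combinations of the $h_j$. These countably many Laplace
transforms determine the conditional law, given $Y$, of the increments of
$(R(h_j))_{j\ge0}$ between positive rational times. The paths of $R(h_j)$ are
continuous and start at $0$, so the conditional law of $(R(h_j))_{j\ge0}$ is
determined as well. The process $R$ of~\eqref{eq:W} has the same conditional
Laplace transforms. Therefore $(Y,\widehat W)$ has the same law as the pair
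built in Section~\ref{sec:statement}.
\end{proof}

Theorem~\ref{thm:precise} and Corollary~\ref{cor:balls} depend only on the law of
$(Y,\widehat W)$. So they hold for every pair $(Y,W)$ as in
Theorem~\ref{thm:coupling}.

\end{document}
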